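\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{The Rotation Isomorphism Theorem for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\section{Introduction.}

A {\it Coxeter system} $(W,S)$ consists of a group $W$ and a finite subset $S$ for which $W=\langle S: s^2, (st)^{m_{st}}\rangle$. Here $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ for $s\ne t$, and the value $\infty$ imposes no relation. The {\it diagram} $\Gamma$ of the system has vertex set $S$, with an edge $[st]$ labeled $m_{st}$ whenever $m_{st}$ is finite. A subset of $S$ is {\it spherical} if it generates a finite group, and the {\it dimension} of $(W,S)$ is the largest size of a spherical subset. The conjugates of elements of $S$ are the {\it reflections}.

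The elements of even length form the {\it rotation subgroup} $W^+$, also called the alternating subgroup \cite{Bou}, \cite{BRR}. A {\it rotation} is an element of finite order that is a product of two distinct reflections. The alternating groups, the cocompact Fuchsian groups of genus 0 and the orientation preserving subgroups of hyperbolic reflection groups are all rotation subgroups. So is every Coxeter group, because $W\cong (W\times\mathbb Z_2)^+$. The following question therefore contains the isomorphism problem for Coxeter groups.

\medskip

{\bf The Rotation Isomorphism Question:} When do two diagrams have isomorphic rotation subgroups?

\medskip

The isomorphism problem for Coxeter groups was recently solved by Fioravanti \cite{F}, who completed the program described in \cite{Mu}. His theorem does not answer our question, since $W^+$ does not determine $W$. The 4-cycles labeled $(4,4,6,6)$ and $(4,6,4,6)$ define non-isomorphic Coxeter groups \cite{CD}, but both rotation subgroups are Fuchsian of signature $(0;4,4,6,6)$. For polygons the answer is classical \cite{Mac}, and for finite volume hyperbolic polyhedra of higher dimension there is Mostow rigidity. For word hyperbolic groups the algorithm of Dahmani and Guirardel \cite{DG} decides isomorphism, without describing the answer in terms of diagrams. We have not found the general question stated or treated in the literature.

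The central case of the Coxeter isomorphism problem is that of isomorphisms preserving reflections. In this paper we solve the corresponding problem for the rotation subgroups of all Coxeter groups. We deduce a full answer to the question in dimension at most three, and for a large class of systems of every dimension.

Two moves on diagrams are needed. One is the {\it twist} of Brady, McCammond, M\"uhlherr and Neumann \cite{BMMN}. The other is Whitney's {\it flip} \cite{W}, which cuts a graph at two vertices and glues one side back with these vertices exchanged. Throughout, $(W,S)$ and $(W',S')$ are Coxeter systems with diagrams $\Gamma$ and $\Gamma'$. An isomorphism $W^+\to W'^+$ {\it preserves rotations} if it maps the set of rotations of $W$ onto that of $W'$.

Our main result is as follows.

\begin{theorem}\label{Main}
There is an isomorphism $W^+\to W'^+$ that preserves rotations if and only if $\Gamma'$ can be obtained from $\Gamma$ by a finite sequence of flips and twists.
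\end{theorem}

The condition on rotations is often automatic. Call $(W,S)$ {\it taut} if each spherical subset with two or three elements is an intersection of maximal spherical subsets. Systems of dimension at most two are taut. So are those whose nerve (the simplicial complex of spherical subsets) is a closed pseudomanifold.

\begin{theorem}\label{Rec}
Suppose that either
\begin{itemize}
\item[(i)] both $(W,S)$ and $(W',S')$ have dimension at most three, or
\item[(ii)] $(W,S)$ is taut and $(W',S')$ is arbitrary.
\end{itemize}
Then every isomorphism $W^+\to W'^+$ preserves rotations. Hence $W^+\cong W'^+$ if and only if $\Gamma$ and $\Gamma'$ are related by flips and twists.
\end{theorem}

Flips and twists change neither the number of vertices nor the list of labels. Only finitely many diagrams can be reached from a given one, so both theorems yield algorithms. In dimension two the answer is a statement about matroids.

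\begin{corollary}\label{Two}
Suppose $(W,S)$ has dimension at most two. Then $W^+\cong W'^+$ if and only if $|S|=|S'|$ and some label preserving bijection between the edges of $\Gamma$ and $\Gamma'$ maps the set of cycles of $\Gamma$ onto that of $\Gamma'$.
\end{corollary}

The main step is to recover the reflections from the rotations. For $k=2,3$ we call a graph {\it $k$-connected} if it has at least three vertices and stays connected whenever fewer than $k$ vertices are removed. In particular a triangle is 3-connected.

\begin{theorem}\label{Ext}
If $\Gamma$ is 3-connected, then every isomorphism $W^+\to W'^+$ that preserves rotations extends to an isomorphism $W\to W'$ that maps the reflections of $W$ onto those of $W'$.
\end{theorem}

Theorem \ref{Ext} is proved by linear algebra, using a refinement of Scott's inequality \cite{Sc}. To reduce to it we use the visual decompositions of Mihalik and Tschantz \cite{MT}. We also use a technique of Mihalik \cite{M}, in which corresponding labels of two diagrams are changed by a single quotient map and one argues by induction.

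Some hypothesis is needed in Theorem \ref{Rec}. The finite Coxeter groups of types $H_3$ and $A_4$ have different ranks, yet both rotation subgroups are alternating of degree 5. For isomorphisms that do not preserve rotations, and hence for general pairs of systems outside Theorem \ref{Rec}, we leave the question open.

\section{Preliminaries.}

For $X\subset S$ we write $W_X=\langle X\rangle$. A conjugate $P$ of $W_X$ is a {\it parabolic} subgroup of {\it rank} $|X|$, and $P^+=P\cap W^+$. We use the following standard facts \cite{Bou}, \cite{Da}. Every finite subgroup lies in a finite parabolic subgroup, and a maximal spherical subset generates a maximal finite subgroup. Intersections of parabolic subgroups are parabolic, and $W_X\cap W_Y=W_{X\cap Y}$. A proper inclusion of parabolic subgroups increases the rank. Finally, if a set of reflections generates $W$, then it meets every conjugacy class of reflections, as one sees in the abelianization.

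\medskip

\noindent {\bf (1) The Geometric Representation.} Choose a real vector space $E$ with a nondegenerate symmetric bilinear form, and linearly independent vectors $\alpha_s$ $(s\in S)$ with $\alpha_s\cdot\alpha_s=1$ and $\alpha_s\cdot\alpha_t=-\cos(\pi/m_{st})$. They need not span $E$. Letting $s$ act as the reflection with root $\alpha_s$ embeds $W$ in $O(E)$. By Tits' theorem, a vector $z$ with $\alpha_s\cdot z>0$ for all $s\in S$ has trivial stabilizer in $W$.

For $g\in O(E)$ let $M(g)$ be the image of $g-1$. For a subgroup $H$ let $M(H)$ be the sum of the spaces $M(g)$, $g\in H$. The fixed space of $H$ is $M(H)^\perp$. If $\dim M(g)=1$, then $g(z)=z+\lambda(v\cdot z)v$ for some $v\ne 0$ and $\lambda\ne0$. As $g$ is an isometry, $\lambda(v\cdot v)=-2$, and $g$ is a reflection of $E$.

A finite parabolic subgroup $P$ of rank $k$ acts as a reflection group on the $k$-dimensional Euclidean space $M(P)$. If $k\geq 2$, then $M(P^+)=M(P)$. The group $P^+$ is cyclic if and only if $k\le 2$. In a finite reflection group the pointwise stabilizer of a subspace is parabolic. Hence each finite subgroup $H$ of $W$ lies in a finite parabolic subgroup $P$ with $M(P)=M(H)$.

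It follows that an element $g\in W$ of finite order is a reflection if and only if $\dim M(g)=1$, and a rotation if and only if $\dim M(g)=2$. In particular, the rotations of $W_X$ are the rotations of $W$ that lie in $W_X$. A rotation $r$ lies in a unique parabolic subgroup $D(r)$ of rank 2, which is finite. So $r$ is conjugate in $W^+$ to a power of $st$ for some edge $[st]$. The group $D(r)^+$ is the largest cyclic group that contains $r$ and is generated by a rotation. Thus an isomorphism $\phi$ that preserves rotations maps $D(r)^+$ onto $D(\phi(r))^+$.

\medskip

\noindent {\bf (2) Visual Decompositions.} A {\it visual decomposition} of $\Gamma$ is a finite tree $F$ with a subset $S_v\subset S$ for each vertex $v$, subject to two conditions. Each edge of $\Gamma$ has both ends in some $S_v$, and for each $s\in S$ the vertices $v$ with $s\in S_v$ span a nonempty subtree. For an edge $e=[uv]$ of $F$ put $S_e=S_u\cap S_v$. Then $W$ is the fundamental group of the tree of groups with vertex groups $W_{S_v}$ and edge groups $W_{S_e}$ \cite{MT}. If no $S_e$ is empty, then $W^+$ also acts on the Bass-Serre tree with quotient $F$. So $W^+$ is the fundamental group of the tree of groups $W_{S_v}^+$, $W_{S_e}^+$.

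By \cite{MT}, every diagram has a visual decomposition in which each $S_e$ is spherical and each $W_{S_v}$ is finite or 1-ended. This is called a {\it visual Dunwoody decomposition}.

Two vertices are {\it triply joined} if they are connected by three paths with disjoint interiors. By Menger's theorem, two vertices that are neither adjacent nor triply joined are separated by at most two other vertices. A {\it separating edge} is an edge whose two ends form a separating set. Take Tutte's decomposition \cite{T} of a 2-connected graph into 3-connected graphs and cycles, and cut the cycles into triangles. This gives the following.

\medskip

\noindent $(\ast)$ A 2-connected diagram has a visual decomposition in which each $S_e$ is a separating pair, and any two vertices of a set $S_v$ are adjacent, or triply joined in the diagram, or form one of the pairs $S_e$.

\medskip

\noindent {\bf (3) Twists.} Let $K\subset S$ be irreducible and spherical, with longest element $w_K$. Let $K^\perp$ be the set of vertices outside $K$ that commute with $K$. Suppose $S-(K\cup K^\perp)$ is a disjoint union of sets $X$ and $Y$ with no edge between them. Replacing $Y$ by $w_KYw_K$ gives a Coxeter generating set with the same reflections \cite{BMMN}. In its diagram each edge $[yk]$ with $y\in Y$ and $k\in K$ has been moved to join $y$ to $w_Kkw_K\in K$. This change of diagram is a {\it twist}.

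Suppose $R$ is a Coxeter generating set of $W$ that consists of reflections of $(W,S)$. Marquis and M\"uhlherr \cite{MM} show that some automorphism of $W$ makes $R$ angle-compatible with $S$. This means that each spherical subset of $R$ with at most two elements is conjugate to a subset of $S$. Fioravanti \cite[Theorem A]{F} shows that angle-compatible generating sets differ by twists and a conjugation. Together these results give:

\begin{theorem}[\cite{F}, \cite{MM}]\label{Twist}
If a Coxeter generating set $R$ of $W$ consists of reflections of $(W,S)$, then the diagrams of $R$ and $S$ are related by twists.
\end{theorem}

\noindent {\bf (4) Flips.} Suppose $S=A\cup B$, where $A\cap B=\{a,b\}$ has two elements and no edge joins $A-B$ to $B-A$. The {\it flip} of $B$ at $\{a,b\}$ exchanges $m_{ac}$ and $m_{bc}$ for every $c\in B-A$. The vertices $a$ and $b$ need not be adjacent, and we make no connectivity assumption.

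\begin{lemma}\label{Flip}
If $\Gamma'$ is obtained from $\Gamma$ by a flip or a twist, then there is an isomorphism $W^+\to W'^+$ that preserves rotations.
\end{lemma}

\noindent {\bf Proof:} For a twist this is clear. For a flip, $W^+=W_A^+\ast_{\langle ab\rangle}W_B^+$, and similarly for $W'^+$. Identify $W_A$ with $W'_A$. Let $\sigma:W_B\to W'_B$ exchange $a$ and $b$ and fix the other generators. The isomorphism $W_B^+\to W_B'^+$ given by $x\mapsto a\sigma(x)a$ fixes $ab$. With the identity of $W_A^+$ it therefore defines an isomorphism of the amalgamated products. This map and its inverse take the product of the ends of any edge to a rotation. $\bullet$

\medskip

\noindent {\bf (5) Blocks and Quotients.} Fix $o\in S$ and put $r_s=os$. By \cite[Ch.\ IV, \S1, Exercise 9]{Bou} (see also \cite{BRR}),
$$W^+=\langle r_s\ (s\in S): r_o,\ (r_s^{-1}r_t)^{m_{st}}\rangle .$$
Consequently, if $a$ and $b$ are not adjacent and $N\geq 2$, then the quotient of $W^+$ by the normal closure of $(ab)^N$ is the rotation subgroup of the diagram obtained by adding an edge $[ab]$ labeled $N$.

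A {\it block} of $\Gamma$ is a maximal 2-connected subgraph, or an edge that lies on no cycle. A cut vertex splits $W^+$ over the trivial group by (2), and a generator in no relation splits off a copy of $\mathbb Z$. So if $\Gamma$ has $c$ components, then $W^+$ is the free product of the groups $W_X^+$, for $X$ a block, and a free group of rank $c-1$. If $X$ is connected, then $W_X^+$ is generated by rotations. If moreover $|X|\ge 3$, then $W_X^+$ is not cyclic, since otherwise it would be finite, contrary to (1).

\section{A Reduction and Outline}

A {\it hinge} of a 2-connected diagram is a separating pair of vertices that are triply joined but not adjacent. Theorem \ref{Main} comes down to the case without hinges.

\begin{theorem}\label{NoHinge}
Suppose $\Gamma$ and $\Gamma'$ are 2-connected and have no hinges, and some isomorphism $W^+\to W'^+$ preserves rotations. Then $W$ has a Coxeter generating set, consisting of reflections, whose diagram is obtained from $\Gamma'$ by flips.
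\end{theorem}

Hinges can be removed from both diagrams at once because of the next result.

\begin{proposition}\label{Hinge}
Suppose $\Gamma$ and $\Gamma'$ are 2-connected and $\phi:W^+\to W'^+$ is an isomorphism. For each hinge $\{a',b'\}$ of $\Gamma'$ there is a hinge $\{a,b\}$ of $\Gamma$ such that $\phi(\langle ab\rangle)$ is conjugate to $\langle a'b'\rangle$ in $W'^+$.
\end{proposition}

Section 4 develops the tools for Proposition \ref{Hinge}, which is proved in Section 5. Theorem \ref{Ext} is proved in Section 6 and is applied in Section 7 to prove Theorem \ref{NoHinge}. Section 8 contains the proofs of Theorem \ref{Rec} and Corollary \ref{Two}. Here we carry out the reduction.

\begin{proposition}\label{Red}
Theorem \ref{NoHinge} and Proposition \ref{Hinge} imply Theorem \ref{Main}.
\end{proposition}

\noindent {\bf Proof:} One direction is Lemma \ref{Flip}. For the other, let $\phi:W^+\to W'^+$ preserve rotations.

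\medskip

\noindent {\bf Case 1.} Both diagrams are 2-connected.

\medskip

We induct on the number of non-adjacent pairs in $\Gamma$. If neither diagram has a hinge, apply Theorems \ref{NoHinge} and \ref{Twist}. Otherwise Proposition \ref{Hinge}, applied to $\phi$ or $\phi^{-1}$, gives hinges $\{a,b\}$ and $\{a',b'\}$ with $\phi(ab)$ conjugate to $(a'b')^{\pm1}$. Choose an even integer $N\geq 6$ larger than all labels of $\Gamma$ and $\Gamma'$. Add edges $[ab]$ and $[a'b']$ labeled $N$, to obtain diagrams $\Gamma_N$ and $\Gamma'_N$.

By \S2(5), $\phi$ induces an isomorphism between the rotation subgroups of $\Gamma_N$ and $\Gamma'_N$. The finite dihedral groups of the old edges inject into the quotients, and the two new edges correspond. So the induced isomorphism preserves rotations. By induction, a sequence of flips and twists takes $\Gamma_N$ to $\Gamma'_N$.

Each diagram in this sequence has exactly one edge labeled $N$. Delete it from all of them. A flip remains a flip. Consider a twist around $K$. If $K$ contains the edge labeled $N$, then $K$ is that edge, because irreducible spherical sets of rank at least 3 have labels at most 5. Since $N$ is even, $w_K$ commutes with $K$ and the twist does not change the diagram. In all other cases deleting the edge changes neither $K$ nor $K^\perp$, and the twist remains a twist. Hence $\Gamma$ and $\Gamma'$ are related by flips and twists.

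\medskip

\noindent {\bf Case 2.} The diagrams are arbitrary.

\medskip

The rotation subgroup of a block is finite cyclic if the block is an edge. Otherwise it is non-cyclic, and freely indecomposable by Lemma \ref{Ind} below. By the uniqueness of Grushko decompositions, $\Gamma$ and $\Gamma'$ have the same number of components, and there is a bijection $X\mapsto X'$ between their blocks with $\phi(W_X^+)$ conjugate to $W'^+_{X'}$. Either $X$ and $X'$ are edges with the same label, or Case 1 shows that they are related by flips and twists.

A move on a block $X$ extends to $\Gamma$. Indeed, each component of $\Gamma-X$ is attached to at most one vertex of $X$. We move it along if that vertex is in the set being moved ($B-A$ for a flip, $Y$ for a twist), and otherwise leave it in place. For a twist we may assume $|K|\ge2$, and then $K^\perp\subset X$. So we may assume that corresponding blocks are isomorphic.

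Now suppose $S=A\cup B$ with $A\cap B=\{a\}$ and with no edge between $A-B$ and $B-A$. For $b\in A-\{a\}$, the flip of $B\cup\{b\}$ at $\{a,b\}$ detaches $B$ from $a$ and attaches it at $b$. In the same way $A$ can be attached at any vertex of $B$. By such flips we can make all blocks meet in one point, at a vertex of each block that we are free to choose. What remains of the diagram is a set of isolated vertices, whose number is determined by the number of components. Thus $\Gamma$ and $\Gamma'$ can be flipped to the same diagram. $\bullet$

\section{Actions on Trees}

Actions on trees are without inversions. An element or subgroup is {\it elliptic} if it fixes a vertex. If $ab$ is elliptic for all $a,b\in X$, then $W_X^+$ is elliptic. This is Serre's lemma \cite[I.6.5]{Se}, applied to the generators $oa$ for a fixed $o\in X$.

\begin{lemma}\label{Fin}
Suppose $W^+$ acts on a tree $T$ with finite edge stabilizers, and $a,b\in S$. Assume that $W_C^+$ fixes no edge of $T$ whenever $C\subset S-\{a,b\}$ is spherical and separates $a$ from $b$. Then $ab$ is elliptic.
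\end{lemma}

\noindent {\bf Proof:} We may assume that $T$ has an edge. Take a visual Dunwoody decomposition. Each $W_{S_v}^+$ is finite or 1-ended, and so is elliptic. Choose a shortest path $v_0,\ldots,v_k$ in $F$ with $a\in S_{v_0}$ and $b\in S_{v_k}$. If $k=0$ we are done.

Otherwise, each set $C_i=S_{v_{i-1}}\cap S_{v_i}$ misses $a$ and $b$ and separates them. So $W_{C_i}^+$ fixes exactly one vertex, and $C_i$ is not empty. It follows that the groups $W_{S_{v_i}}^+$ all fix the same vertex. Choosing $c_i\in C_i$, we see that $ab=(ac_1)(c_1c_2)\cdots(c_kb)$ fixes it too. $\bullet$

\begin{lemma}\label{Ind}
Suppose $\Gamma$ is 2-connected and $W^+$ acts on a tree.
\begin{itemize}
\item[(i)] If the edge stabilizers are trivial, then $W^+$ is elliptic. In particular, $W^+$ is freely indecomposable.
\item[(ii)] If the edge stabilizers are finite cyclic and $\Gamma$ has no separating edge, then $W^+$ is elliptic.
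\end{itemize}
\end{lemma}

\noindent {\bf Proof:} Let $C$ be a spherical separating set. In case (i), $|C|\geq2$ and $W_C^+$ is non-trivial. In case (ii), $|C|\geq3$ and $W_C^+$ is not cyclic. Apply Lemma \ref{Fin} to all pairs $a,b$. $\bullet$

\begin{lemma}\label{Theta}
If $a$ and $b$ are triply joined in $\Gamma$, then $ab$ is elliptic in every action of $W^+$ on a tree with cyclic edge stabilizers.
\end{lemma}

\noindent {\bf Proof:} Suppose $ab$ is hyperbolic. Then $a$ and $b$ are not adjacent. Let $e$ be an edge of the axis of $ab$, and let $H$ be its stabilizer. Collapse all edges outside the orbit of $e$. The element $ab$ remains hyperbolic. Every set separating $a$ from $b$ has at least three elements, so Lemma \ref{Fin} shows that $H$ cannot be finite. Thus $H$ is infinite cyclic.

The three paths from $a$ to $b$, taken two at a time, form three cycles. Let $Z_1,Z_2,Z_3$ be their vertex sets. Each $Z_i$ spans a 2-connected subdiagram. If $H\cap W_{Z_i}^+$ were trivial, then collapsing all edges outside the $W_{Z_i}^+$-orbit of $e$ would give an action of $W_{Z_i}^+$ with trivial edge stabilizers and with $ab$ hyperbolic. This contradicts Lemma \ref{Ind}(i).

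Three non-trivial subgroups of an infinite cyclic group have non-trivial intersection. So $H$ contains a non-trivial element of $W^+_{Z_1\cap Z_2\cap Z_3}=\langle ab\rangle$. But no non-trivial power of a hyperbolic element fixes an edge. $\bullet$

\section{The Proof of Proposition \ref{Hinge}}

Use $\phi$ to identify $W^+$ and $W'^+$ with one group $G$. Put $h=a'b'$, an element of infinite order. The hinge gives a non-trivial splitting $G=G_1\ast_{\langle h\rangle}G_2$. Let $T'$ be its Bass-Serre tree. By Lemma \ref{Theta}, $h$ is elliptic in every $G$-tree with cyclic edge stabilizers. The next lemma is an instance of an argument of Rips and Sela \cite{RS}.

\begin{lemma}\label{Ell}
If $\{s,t\}$ separates $\Gamma$, then $st$ is elliptic in $T'$.
\end{lemma}

\noindent {\bf Proof:} Suppose $st$ is hyperbolic in $T'$. Let $T$ be the tree of a visual splitting of $G$ over $\langle st\rangle$ in which $G$ is not elliptic. Each $G_i$ meets the conjugates of $\langle st\rangle$ trivially, so it acts on $T$ with trivial edge stabilizers. Also $h$ is elliptic in $T$.

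If $G_1$ is not elliptic in $T$, then $G_1=H_1\ast H_2$ with $h\in H_1$ and $H_2\neq1$. Then $G=(G_2\ast_{\langle h\rangle}H_1)\ast H_2$, contrary to Lemma \ref{Ind}(i). So $G_1$ fixes a vertex of $T$, and likewise $G_2$ does. These vertices are distinct, since $G$ is not elliptic. Hence $h\in G_1\cap G_2$ fixes an edge of $T$, which is impossible. $\bullet$

\medskip

Take a decomposition of $\Gamma$ as in $(\ast)$. By Lemmas \ref{Theta} and \ref{Ell}, the product of any two elements of a set $S_v$ is elliptic in $T'$. So each $W_{S_v}^+$ is elliptic in $T'$. If no $W_{S_e}^+$ fixed an edge of $T'$, then all the groups $W_{S_v}^+$ would fix the same vertex, and so would $G$. Therefore $\Gamma$ has a separating pair $\{a,b\}$ such that $ab$ is conjugate into $\langle h\rangle$.

This pair is a hinge. First, $ab$ has infinite order, so $a$ and $b$ are not adjacent. If they were not triply joined, some pair $\{s,t\}$ would separate them. In the resulting splitting over $\langle st\rangle$, the elements $as$ and $sb$ lie in different factors and outside the edge group. So $ab=(as)(sb)$ would be hyperbolic, although $h$ is elliptic.

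Now exchange the roles of the diagrams. We find a hinge $\{a'',b''\}$ of $\Gamma'$ such that $a''b''$ is conjugate into $\langle ab\rangle$. Thus there are $g_1,g_2\in G$ with
$$g_2\langle a''b''\rangle g_2^{-1}\subset g_1\langle ab\rangle g_1^{-1}\subset\langle a'b'\rangle .$$
The parabolic subgroups $g_2\langle a'',b''\rangle g_2^{-1}$ and $\langle a',b'\rangle$ of $W'$ have rank 2 and infinite intersection, so they are equal. Hence both inclusions are equalities. $\bullet$

\section{Three-Connected Diagrams}

Let $E$ be a finite dimensional real vector space with a nondegenerate symmetric bilinear form. Let $g_a$ be distinct elements of $SO(E)$, indexed by a finite set. Put
$$P_{ab}={\rm im}(g_a-g_b)=M(g_ag_b^{-1}),$$
and for a set $X$ of indices let $U(X)$ be the sum of the spaces $P_{ab}$ with $a,b\in X$. For $a\ne b$ the element $g_ag_b^{-1}$ is neither the identity nor a reflection, so $\dim P_{ab}\geq2$.

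For a cycle, the inequality in the next lemma is a case of Scott's inequality \cite{Sc}. We need it for all 2-connected graphs, together with the case of equality.

\begin{lemma}\label{Ear}
Suppose $\Delta$ is a 2-connected graph on $n$ vertices, and $\dim P_{ab}=2$ for each edge $[ab]$. Then $\dim U(\Delta)\leq n$. If equality holds, then $\dim P_{ab}=2$ whenever $a$ and $b$ are triply joined in $\Delta$.
\end{lemma}

\noindent {\bf Proof:} For a nonempty set $X$ of vertices let
$$N(X)=\{z\in E: g_az=g_bz \hbox{ for all } a,b\in X\}.$$
Fix $o\in X$. Then $z\in N(X)$ if and only if $g_oz$ is fixed by all $g_ag_o^{-1}$ with $a\in X$, that is, if and only if $g_oz\in U(X)^\perp$. So the codimension of $N(X)$ is $\dim U(X)$.

Let $a_0,\ldots,a_k$ be an edge path with $a_0,a_k\in X$, where we allow $a_0=a_k$. Let $Y$ be the union of $X$ and this path, and put $d=\dim U(Y)-\dim U(X)$. We claim that
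\begin{equation}\label{Step}
2d+\dim P_{a_0a_k}\leq 2k.
\end{equation}
Let $Q$ be the external direct sum of the $k$ planes $P_{a_{i-1}a_i}$, and let $\pi:Q\to E$ add up the components. Define $\iota:E\to Q$ by $\iota(z)=(g_{a_{i-1}}z-g_{a_i}z)_i$. Then $\pi\iota=g_{a_0}-g_{a_k}$.

Since $U(Y)=U(X)+\pi(Q)$, the space $\pi^{-1}(U(X))$ has dimension $2k-d$. It contains $\iota(E)$, because $P_{a_0a_k}\subset U(X)$. Since $N(Y)=N(X)\cap\ker\iota$, the space $\iota(N(X))$ has dimension $d$. The map $\pi$ kills $\iota(N(X))$ and takes $\iota(E)$ onto $P_{a_0a_k}$. Hence
$$d+\dim P_{a_0a_k}\leq\dim\iota(E)\leq 2k-d,$$
which proves (\ref{Step}).

Taking for $X$ a single vertex, we see that a cycle $Z$ of length $k$ has $\dim U(Z)\le k$. Starting from any cycle, $\Delta$ can be built by successively attaching {\it ears}, that is, paths which meet the part already built exactly in their two distinct ends \cite{Di}. An ear with $k$ edges adds $k-1$ vertices. By (\ref{Step}) it raises $\dim U$ by at most $k-1$, and equality forces $\dim P_{a_0a_k}=2$. This proves the inequality.

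If $a$ and $b$ are triply joined, begin with the cycle formed by two of the three paths, and use the third as the first ear. When $\dim U(\Delta)=n$, equality holds at every step, so $\dim P_{ab}=2$. $\bullet$

\begin{lemma}\label{Center}
Suppose $\dim P_{ab}=2$ for all distinct $a,b\in X$, and at least one of these planes is positive definite. If $|X|=3$ or $\dim U(X)\geq4$, then there are reflections $x_a\in O(E)$ such that $x_ax_b=g_ag_b^{-1}$ for all $a,b\in X$.
\end{lemma}

\noindent {\bf Proof:} Choose $o\in X$ so that some $P_{ob}$ is positive definite. The planes $P_{ob}$, for $b\ne o$, span $U(X)$. Any two of them meet non-trivially, by Lemma \ref{Ear} applied to a triangle.

We claim that they contain a common line. This is clear if $|X|=3$. If there is no common line, then three of the planes meet pairwise in three distinct lines and span a 3-dimensional space. Every other plane of the family contains two distinct lines of that space, and so lies in it. This contradicts $\dim U(X)\geq4$.

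Let $v$ span a common line. Then $v\cdot v>0$. Let $x$ be the reflection with root $v$, and define $x_b=g_bg_o^{-1}x$, so that $x_o=x$. Take $b\ne o$ and put $r=g_bg_o^{-1}$. As $v\in M(r)=M(r^{-1})$, we can write $v=r^{-1}z-z$. Since $r$ is an isometry, $v\cdot v=-2z\cdot v$, and so $xz=z+v=r^{-1}z$. Thus $x_b=rx$ fixes $z$. It also fixes $M(r)^\perp$, which has codimension 2 and does not contain $z$. So $\dim M(x_b)\le1$, and since $\det x_b=-1$, it is a reflection. Finally $x_ax_b=x_ax_b^{-1}=g_ag_b^{-1}$. $\bullet$

\medskip

\noindent {\bf Proof of Theorem \ref{Ext}:} Let $\phi:W^+\to W'^+$ preserve rotations. The group $W^+$ is freely indecomposable and not cyclic, so $\Gamma'$ is 2-connected by \S2(5).

Let $E$ be the geometric representation of $W'$. Fix $o\in S$ and put $g_a=\phi(ao)$ for $a\in S$, so that $g_ag_b^{-1}=\phi(ab)$. For each edge $[ab]$ of $\Gamma$, the space $P_{ab}$ is a positive definite plane. Also $U(S)=M(W'^+)$ is the span of the roots $\alpha_s$, $s\in S'$. Lemma \ref{Ear} gives $|S'|\leq|S|$, and the same argument for $\phi^{-1}$ gives $|S|\leq|S'|$. So equality holds in Lemma \ref{Ear}.

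Any two vertices of $\Gamma$ are adjacent or triply joined. Hence every $P_{ab}$ with $a\neq b$ is a plane, and Lemma \ref{Center} provides reflections $x_a$ with $x_ax_b=\phi(ab)$. The assignment $a\mapsto x_a$ defines a homomorphism $\psi:W\to O(E)$ extending $\phi$. It is injective, because elements of odd length map to elements of determinant $-1$.

Both $\psi(W)$ and $W'$ contain $W'^+$ with index 2. Suppose they are different. Then they have no reflection in common. Choose distinct edges $[st]$ and $[su]$ of $\Gamma'$, and let $m=m_{st}$. By \S2(1), the group $D=D(\phi^{-1}(st))$ is dihedral of order $2m$. The $m$ reflections of $\psi(D)$ have their roots in the Euclidean plane spanned by $\alpha_s$ and $\alpha_t$. Their mirrors in this plane are spaced at angles $\pi/m$, and none is a mirror of $\langle s,t\rangle$. So one of them passes through the open sector where $\alpha_s\cdot z>0$ and $\alpha_t\cdot z>0$, whose angle is $\pi/m$.

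Thus $\psi(W)$ contains a reflection $y_1$ with root $\alpha_s-\lambda\alpha_t$ for some $\lambda>0$. In the same way it contains a reflection $y_2$ with root $\alpha_s-\mu\alpha_u$ for some $\mu>0$. The simple roots are linearly independent. So $y_1\neq y_2$, and there is a vector $z\in E$ with $\alpha_t\cdot z=1/\lambda$, $\alpha_u\cdot z=1/\mu$, and $\alpha_r\cdot z=1$ for all other $r\in S'$. Both $y_1$ and $y_2$ fix $z$. Then $y_1y_2$ is a non-trivial element of $\psi(W^+)=W'^+$ that fixes $z$, contrary to Tits' theorem.

Hence $\psi(W)=W'$. The $x_a$ are reflections of $W'$ by \S2(1). They generate $W'$, so every reflection of $W'$ is conjugate to one of them. $\bullet$

\section{The Proof of Theorem \ref{NoHinge}}

Cut $\Gamma$ along separating edges for as long as possible. The result is a visual decomposition in which each $S_e$ is an edge of $\Gamma$, and each $S_v$ spans a 2-connected subdiagram without separating edges. We call these subdiagrams the {\it pieces} of $\Gamma$.

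\begin{lemma}\label{Piece}
Each piece is 3-connected or is a cycle of length at least 4.
\end{lemma}

\noindent {\bf Proof:} Let $X$ be a piece. Each component of $\Gamma-X$ is attached to $X$ within a single edge. So a pair that separates $X$ also separates $\Gamma$, and $X$ has no hinge.

Suppose a pair $\{s,t\}$ separates $X$. Then $s$ and $t$ are not adjacent. As $X$ is 2-connected, each of the two sides is a chain of blocks running from $s$ to $t$. If all of these blocks are edges, then $X$ is a cycle of length at least 4. Otherwise one of them is 2-connected and meets the rest of $X$ in two vertices $p$ and $q$. These vertices separate $X$. They are connected by two paths with disjoint interiors inside the block, and by a third path outside it. So $\{p,q\}$ is a separating edge or a hinge of $X$, a contradiction. $\bullet$

\medskip

Decompose $\Gamma'$ in the same way, with tree $F'$ and vertex sets $S'_v$. Use the given isomorphism to identify $W^+$ and $W'^+$ with one group $G$. The two decompositions give $G$-trees $T$ and $T'$ whose edge stabilizers are finite cyclic and whose vertex stabilizers are not cyclic. By Lemma \ref{Ind}(ii), every vertex stabilizer of either tree is elliptic in the other. A non-cyclic group fixes at most one vertex of each tree, so $T$ and $T'$ have the same vertex stabilizers.

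For a vertex $v$ of $F'$ put $G_v=W'^+_{S'_v}$. We have shown that $G_v=P_v^+$, where $P_v$ is a parabolic subgroup of $W$ conjugate to the Coxeter group of a piece of $\Gamma$. For an edge $e=[uv]$ of $F'$ with $S'_e=\{a,b\}$, put $D_e=P_u\cap P_v$. This is a parabolic subgroup of $W$ with
$$D_e^+=G_u\cap G_v=\langle ab\rangle .$$
So $D_e$ is finite of rank 2, and it is the subgroup $D(ab)$ of $W$.

\begin{lemma}\label{Tree}
The group $W$ is the fundamental group of the tree of groups on $F'$ with vertex groups $P_v$ and edge groups $D_e$.
\end{lemma}

\noindent {\bf Proof:} Let $\hat W$ be this fundamental group. The inclusions define a homomorphism $\hat W\to W$. Every $D_e$ contains elements of odd length. So the preimage of $W^+$ has index 2, and it is the fundamental group of the tree of groups $G_v$, $D_e^+$. This is the visual decomposition of $W'^+$, so the preimage maps isomorphically onto $G=W^+$. Hence $\hat W\to W$ is an isomorphism. $\bullet$

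\begin{lemma}\label{Local}
For each vertex $v$ of $F'$ there are a Coxeter generating set $R_v$ of $P_v$, consisting of reflections of $W$, and a bijection $\beta_v$ from the edges of the piece $S'_v$ to the edges of the diagram of $R_v$, such that:
\begin{itemize}
\item[(i)] if $\beta_v([ab])=[xy]$, then $ab$ is conjugate in $G_v$ to $xy$ or to $yx$;
\item[(ii)] either $\beta_v$ is induced by an isomorphism of diagrams, or both diagrams are cycles of length at least 4.
\end{itemize}
\end{lemma}

\noindent {\bf Proof:} The identification $W'^+_{S'_v}=P_v^+$ preserves rotations. If either of the two pieces involved is 3-connected, then Theorem \ref{Ext}, applied in one direction or the other, extends it to an isomorphism $\psi:W'_{S'_v}\to P_v$ that preserves reflections. Take $R_v=\psi(S'_v)$.

Otherwise both pieces are cycles of length at least 4, by Lemma \ref{Piece}. Let $R_v$ be the conjugate of a piece of $\Gamma$ that generates $P_v$. Both Coxeter groups are generated by the reflections in the sides of a compact polygon. For each of them, the edges of the diagram correspond bijectively to the conjugacy classes of maximal finite subgroups of $G_v$. This defines $\beta_v$, and it preserves labels. If the cycles have length 4 and all labels are 2, then (i) is clear.

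In the remaining cases both polygons are hyperbolic, and the product of the ends of an edge labeled $m$ is a rotation of the hyperbolic plane through $\pm2\pi/m$. Every isomorphism between cocompact Fuchsian groups is induced by a homeomorphism of the plane \cite{Mac}. Conjugation by a homeomorphism preserves the angle of a rotation up to sign, and (i) follows. $\bullet$

\medskip

We can now finish the proof. Let $e$ be an edge of $F'$ with $S'_e=\{a,b\}$, and let $v$ be one of its ends. By Lemma \ref{Local}(i), the ends of $\beta_v([ab])$ are conjugate in $P_v$ to a pair of reflections $x,y$ with $xy=ab$. The finite group $\langle x,y\rangle$ satisfies $M(\langle x,y\rangle)=M(ab)$. So it lies in $D(ab)=D_e$ by \S2(1), and it equals $D_e$ because $ab$ generates $D_e^+$.

Any two pairs of reflections of $D_e$ with product $ab$ are conjugate in $D_e$ as unordered pairs. Indeed, these pairs are $(x(ab)^k,y(ab)^k)$. Conjugation by $D_e^+$ changes $k$ by any even number, and the pair with $k=1$ is $(y,yxy)$, which $y$ conjugates to $(y,x)$. Hence one unordered pair of generators of $D_e$ is conjugate in $P_v$ to the ends of $\beta_v([ab])$, for both ends $v$ of $e$.

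In a tree of groups we may compose each edge map with an inner automorphism of its vertex group. The fundamental group changes only by an isomorphism that restricts to a conjugation on each vertex group. By Lemma \ref{Tree}, $W$ is therefore obtained by amalgamating the Coxeter systems $(P_v,R_v)$ so that, for each edge $e=[uv]$ of $F'$, the edges $\beta_u(S'_e)$ and $\beta_v(S'_e)$ are identified in one of the two possible ways. This is a Coxeter presentation of $W$, and its generators are reflections. Call its diagram $\Gamma''$.

By Lemma \ref{Local}(ii), $\Gamma''$ differs from $\Gamma'$ in only two respects. The edges of a cyclic piece may have been permuted, each carrying with it whatever is attached along it. Also, some gluings along separating edges may have been reversed. Two consecutive edges $[pq]$ and $[qr]$ of a cyclic piece are exchanged by a flip at $\{p,r\}$, and such exchanges generate all permutations. A gluing along $S'_e$ is reversed by a flip at $S'_e$. So $\Gamma''$ is obtained from $\Gamma'$ by flips. This proves Theorem \ref{NoHinge}, and with it Theorem \ref{Main}. $\bullet$

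\section{Recognizing Rotations}

\noindent {\bf Proof of Theorem \ref{Rec}:} Every non-trivial element of $SO(2)$ or $SO(3)$ has $\dim M=2$. So if $P$ is a finite parabolic subgroup of rank at most 3, every non-trivial element of $P^+$ is a rotation. In case (i) the rotations are thus exactly the non-trivial elements of finite order in $W^+$ and in $W'^+$, and any isomorphism preserves them.

Now suppose $(W,S)$ is taut and $\phi:W^+\to W'^+$ is an isomorphism. Let $K$ be a maximal spherical subset of $S$ with $|K|\geq2$. Since $M(W_K^+)=M(W_K)$, a parabolic subgroup containing $W_K^+$ contains $W_K$. So $W_K^+$ is a maximal finite subgroup of $W^+$. Therefore $\phi(W_K^+)=Q_K^+$ for some finite parabolic subgroup $Q_K$ of $W'$.

Let $Y\subset S$ be spherical with two or three elements. Intersect over all maximal spherical sets $K$ containing $Y$. By tautness we obtain a finite parabolic subgroup $Q_Y$ of $W'$ with $\phi(W_Y^+)=Q_Y^+$, and $Q_Y\subset Q_K$ for each such $K$. If $|Y|=2$, then $Q_Y^+$ is cyclic and non-trivial, so $Q_Y$ has rank 2. Hence $\phi$ takes rotations to rotations. If $|Y|=3$, then $Q_Y^+$ is not cyclic, so $Q_Y$ has rank at least 3.

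Conversely, let $r$ be a rotation of $W'$. After a conjugation, $\phi^{-1}(r)\in W_K^+$ for some maximal spherical set $K$. If $|K|\leq3$, then $\phi^{-1}(r)$ is a rotation by the first paragraph. Suppose $|K|\geq4$, and choose $Y\subset K$ with three elements. Then $Q_Y$ is a proper subgroup of $Q_K$, so $Q_K$ has rank at least 4.

Fix $o\in K$ and put $g_a=\phi(ao)$ for $a\in K$, acting in the geometric representation of $W'$. All the spaces $P_{ab}$ with $a\ne b$ are positive definite planes, and $U(K)=M(Q_K)$ has dimension at least 4. Lemma \ref{Center} gives reflections $x_a$ with $x_ax_b=\phi(ab)$. As in Section 6, $a\mapsto x_a$ defines an embedding $\psi$ of $W_K$ that extends $\phi$ on $W_K^+$. The roots of the $x_a$ lie in the Euclidean space $M(Q_K)$, so $\psi(W_K)$ is a finite reflection group.

Since $\dim M(r)=2$, the element $r$ is a product of two reflections of $\psi(W_K)$. Each of these is conjugate in $\psi(W_K)$ to some $x_a$, because the $x_a$ generate. So $\phi^{-1}(r)$ is a product of two reflections of $W_K$, and it is a rotation. The last sentence of the theorem now follows from Theorem \ref{Main}. $\bullet$

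\medskip

\noindent {\bf Proof of Corollary \ref{Two}:} A system has dimension at most two exactly when all finite subgroups of its rotation subgroup are cyclic. So flips and twists preserve this property. In such a diagram, a twist around a single vertex changes nothing. If $K$ is an edge, then $K^\perp$ is empty, and a twist around $K$ either changes nothing or is a flip at $K$. By Theorem \ref{Rec}(ii), $W^+\cong W'^+$ if and only if $\Gamma$ and $\Gamma'$ are related by flips.

Flips preserve labels, cycles and the number of vertices. Conversely, a label preserving bijection of edges that matches cycles also matches blocks. By Whitney's theorem \cite{W}, corresponding blocks are related by flips. The bijection matches spanning forests as well, so $|S|=|S'|$ implies that the diagrams have the same number of components. Now conclude as in Case 2 of the proof of Proposition \ref{Red}. $\bullet$

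\medskip

\noindent {\bf Remark 1} Suppose $\Gamma$ is 3-connected, and $(W,S)$ is taut or has dimension at most three. By Theorems \ref{Rec} and \ref{Ext}, every automorphism of $W^+$ is the restriction of an automorphism of $W$ that preserves reflections. Such automorphisms form a subgroup of finite index in ${\rm Aut}(W)$, which is finitely generated \cite{F}. So ${\rm Aut}(W^+)$ is finitely generated.

\end{document}
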